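\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cd}[1]{\textup{\textbf{(#1)}}}

\title{Space-time Wasserstein controls and random matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Kuwada's duality between space-time
$L^p$-Wasserstein controls and Bakry-Ledoux type gradient estimates on
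Polish geodesic spaces. We apply the gradient estimate to the cost of
matching two independent samples. H\"older's inequality and the law of
large numbers then take the place of the Hamilton-Jacobi equation and the
Kantorovich duality. The $L^p$-estimates on Riemannian manifolds are
recovered from Bochner's formula.
\end{abstract}

\noindent\textbf{Key words:} gradient estimate, Wasserstein distance,
optimal matching, Ricci curvature

\tableofcontents

\section{Introduction}

Bakry and \'Emery \cite{BE} expressed a lower Ricci curvature bound $K$
as a gradient estimate for a diffusion semigroup $P_t=\e^{t\sL}$. An upper
dimension bound $N$ adds a term to it, as Bakry and Ledoux \cite{BL} showed:
\begin{equation}\label{eq:BL0}
|\nabla P_tf|^2\le \e^{-2Kt}P_t(|\nabla f|^2)
-\frac{1-\e^{-2Kt}}{NK}(\sL P_tf)^2 .
\end{equation}
Kuwada proved that the estimate without this term is dual to a Wasserstein
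bound for two heat distributions at the same time \cite{K10,K13}, and that
\eqref{eq:BL0} is dual to a bound at two different times \cite{K15}.
For $K=0$ the latter reads
\[
W_2(P_s^*\mu_0,P_t^*\mu_1)^2\le W_2(\mu_0,\mu_1)^2+2N(\sqrt t-\sqrt s)^2 .
\]
The main theorem of \cite{K15} is this duality for general exponents and
coefficients on a Polish geodesic space. Our aim is to prove it in the
same generality by elementary means.

The harder implication goes from the gradient estimate to the Wasserstein
control. In \cite{K15} it combines the Kantorovich duality, the
Hamilton-Jacobi equation for the Hopf-Lax semigroup on metric spaces,
Lisini's lifting of curves of measures \cite{Li}, and a measurable
selection of optimal couplings. Hopf-Lax interpolation is also the method
of the related and later treatments known to us (see
\cite{BGL,EKS,KS,GRZ} for instance). We use none of these four tools.

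The idea is as follows. Take $n$ independent points $X_i$ from a moving
measure and $n$ independent points $Y_j$ from its initial value. Let $C$
be the least value of $\sum_i d(X_i,Y_{\sigma(i)})^p$ over permutations
$\sigma$. If the best permutation is unique, the slope of $C$ in $X_i$ is
at most $p\,d(X_i,Y_{\sigma(i)})^{p-1}$, so that
\[
\sum_i|\nabla_iC|^{p_*}\le p^{p_*}C,\qquad p_*=\frac{p}{p-1}.
\]
We force uniqueness by adding an independent random number to the cost of
each permutation. The gradient estimate, used for one point at a time,
then bounds the speed of $(\E C/n)^{1/p}$. This quantity starts near $0$
by the law of large numbers, and at the final time the matching itself is
the required coupling.

The closest precedent is Gozlan's proof of the Otto-Villani theorem
\cite{Go}, where empirical measures replace the Hamilton-Jacobi
semigroup. The slope computation above appears, for $p=2$, in Section~3.2
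of the arXiv version of that paper, under a hypothesis on the measure which
excludes ties. Random tie-breaking, a familiar device in combinatorial
optimization, makes such a hypothesis unnecessary here. Our proof of the
easier implications is a condensed form of Kuwada's, and the space-time
reparametrization in Proposition~\ref{prop:final} is his as well.

Section~\ref{sec:frame} contains the statements and
Section~\ref{sec:dual} the whole proof of the duality. The new step is
Proposition~\ref{prop:match}. Section~\ref{sec:mfd} is a supplement. There
the $L^p$-estimates on manifolds, obtained in \cite{K15} by coupling
geodesic random walks, are derived from Bochner's formula. This answers
the question in \cite[Remark~4.6]{K15}. The variants in \cite{K15} that
involve comparison functions are not discussed.

\section{Setting and statement of results}\label{sec:frame}

Throughout, $(M,d)$ is a Polish geodesic space, $\sP(M)$ is the set of its
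Borel probability measures, and $\Lip_b(M)$ is the set of bounded
Lipschitz functions. Fix $1<\beta\le p<\infty$, with conjugate exponents
$\beta_*\ge p_*$, and write $|\cdot|_\beta$ for the $\ell^\beta$-norm on
$\R^2$. For $f:M\to\R$, $\nu\in\sP(M)$ and $\delta>0$, put
$\nu(f)=\int f\,d\nu$ and
\begin{gather*}
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},\qquad
\|\nabla f\|_\nu=\nu(|\nabla f|^{p_*})^{1/p_*},\\
Q_\delta f(x)=\inf_{y\in M}\Big[f(y)+\frac{d(x,y)^p}{p\,\delta^{p-1}}\Big].
\end{gather*}
We call $|\nabla f|$ the slope of $f$. On a geodesic space, a function
whose slope is everywhere at most $L$ is $L$-Lipschitz. The Wasserstein
distance $W_p(\mu,\nu)\in[0,\infty]$ is the infimum of $\|d\|_{L^p(\pi)}$
over the couplings $\pi$ of $\mu$ and $\nu$. We need only its basic
properties \cite[Chapters 4 and 6]{Vi}: the couplings form a weakly compact
set, the infimum is attained, and $W_p$ is weakly lower semi-continuous and
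satisfies the triangle inequality.

Let $(P_t)_{t\ge0}$ be a semigroup of Markov kernels on $M$, acting on
measures by $P_t^*$. It is understood to be continuous at $0$, that is,
$P_tf\to P_0f$ pointwise as $t\downarrow0$ for $f\in\Lip_b(M)$. The
following assumptions will appear.
\begin{description}
\item[(A1)] The derivative $\sL P_tf(x):=\partial_tP_tf(x)$ exists for all
$f\in\Lip_b(M)$, $t>0$ and $x\in M$.
\item[(A2)] For some $q\in[1,\infty)$ and some measure $\mm$ of full
support, finite on bounded sets, the kernels $P_t$ act as bounded operators
on $L^q(\mm)$, and $\sL P_tf:=\partial_tP_tf$ exists in $L^q(\mm)$ for all
$f\in L^q(\mm)$ and $t>0$.
\item[(A3)] Any two probability measures with bounded supports and bounded
$\mm$-densities are joined by a $W_p$-geodesic of measures absolutely
continuous with respect to $\mm$.
\item[(A4)] $P_tf$ is continuous for all $t>0$ and all bounded Borel $f$.
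\end{description}

Let $a:[0,\infty)\to(0,\infty)$ and $b:(0,\infty)\to(0,\infty)$ be
continuous, with $1/b$ integrable near $0$. For $0\le s<t$, set
\[
J(s,t)=\int_s^t\frac{dr}{b(r)},\qquad
A(s,t)=J(s,t)\Big(\int_s^t\frac{dr}{a(r)b(r)}\Big)^{-1}.
\]
With $G_f(t,x)=P_t(|\nabla f|^{p_*})(x)^{1/p_*}$, the conditions of
\cite{K15} take the following form.
\begin{description}
\item[(1)] For all $\mu_0,\mu_1\in\sP(M)$ and $0\le s<t$,
\begin{equation}\label{eq:W}
W_p(P_s^*\mu_0,P_t^*\mu_1)\le
\big|\big(A(s,t)W_p(\mu_0,\mu_1),\,J(s,t)\big)\big|_\beta .
\end{equation}
\item[(2)] For all $f\in\Lip_b(M)$, $t>0$ and $x\in M$,
\begin{equation}\label{eq:BL}
\Big|\Big(\frac{|\nabla P_tf|(x)}{a(t)},\,b(t)\sL P_tf(x)\Big)\Big|_{\beta_*}
\le G_f(t,x).
\end{equation}
\item[(2)$^*$] The same, but only for $f=Q_\delta\tilde f$ with $\delta>0$
and $\tilde f\in\Lip_b(M)$.
\item[(3)] For all $f\in\Lip_b(M)$, $0\le s\le t$ and constant speed
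minimal geodesics $(\gamma_r)_{r\in[0,1]}$, with $t_r=s+r(t-s)$,
\[
|P_tf(\gamma_1)-P_sf(\gamma_0)|\le\int_0^1
\Big|\Big(a(t_r)d(\gamma_0,\gamma_1),\,\frac{t-s}{b(t_r)}\Big)\Big|_\beta
G_f(t_r,\gamma_r)\,dr .
\]
The fraction is read as $0$ when $s=t$.
\end{description}
Under \cd{A2}, the conditions \cd{2}$_{\rm ae}$ and \cd{2}$^*_{\rm ae}$
concern those $f$ in the respective class which lie in $L^q(\mm)$. They say
that, for each $t>0$, $P_tf$ is a Lipschitz function satisfying
\eqref{eq:BL} at $\mm$-a.e.\ $x$.

The next three statements are Theorems 2.1 and 2.2 and Corollary 2.3 of
\cite{K15}.

\begin{Thm}\label{th:1}
Under \cd{A1}, we have
\cd{1} $\Leftrightarrow$ \cd{2}$^*$ $\Leftrightarrow$ \cd{3}.
\end{Thm}

\begin{Thm}\label{th:2}
Under \cd{A2}, we have
\cd{1} $\Rightarrow$ \cd{3} $\Rightarrow$ \cd{2}$^*_{\rm ae}$.
Under \cd{A2} and \cd{A3}, these three conditions are equivalent.
\end{Thm}

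\begin{Cor}\label{cor}
If \cd{A4} is added to the hypotheses, then \cd{2}$^*$ may be replaced by
\cd{2} in Theorem~\ref{th:1}, and \cd{2}$^*_{\rm ae}$ by
\cd{2}$_{\rm ae}$ in Theorem~\ref{th:2}.
\end{Cor}

The estimate \eqref{eq:BL0} is the case $p=\beta=2$, $a(t)=\e^{-Kt}$,
$b(t)^2=(\e^{2Kt}-1)/(NK)$, with the limiting value when $K=0$. Its
$L^p$-version is \cite[Theorem~2.6]{K15}:

\begin{Thm}\label{th:mfd}
Let $M$ be a complete connected $m$-dimensional Riemannian manifold, and
let $P_t$ be the diffusion semigroup of $\sL=\Delta+Z$ for a smooth vector
field $Z$. Suppose that
\begin{equation}\label{eq:CD}
\Ric-(\nabla Z)^{\rm sym}-\frac{Z\otimes Z}{N-m}\ge K
\end{equation}
for some $K\in\R$ and $N\in[m,\infty)$. (If $N=m$, then $Z=0$ and
fractions with denominator $N-m$ are omitted.) Then, for $p\ge2$,
\cd{1} and \cd{2} hold with
\[
\beta=2,\qquad a(t)=\e^{-Kt},\qquad b(t)^2=\frac{\e^{2Kt}-1}{(N+p-2)K}.
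\]
\end{Thm}

\begin{Rem}
We have spelled out three conventions that are tacit in \cite{K15}.
\begin{enumerate}
\item The measure $\mm$ is called locally finite there, and this is used
in the sense of being finite on bounded sets.
\item Continuity at $0$ serves only to reach $s=0$ in \cd{1}, and it
follows from \cd{1}. It cannot be omitted: take $P_0=\mathrm{id}$ and
$P_t(x,\cdot)$ equal to one fixed measure for all $t>0$ and $x$.
\item In \cite{K15} the slope is defined for Lipschitz functions, so
\eqref{eq:BL} presupposes that $P_tf$ is Lipschitz. This is automatic in
\cd{2} and \cd{2}$^*$, but it matters for the a.e.\ versions. Indeed,
changing the heat kernel of $\R$ at one point to $P_t(0,\cdot)=\delta_0$
keeps \eqref{eq:BL} for $x\ne0$ and destroys \cd{1}.
\end{enumerate}
The version of \cd{A3} in \cite{K15} also imposes an integrability
condition on the intermediate densities, which we do not need.
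\end{Rem}

\section{Proof of the duality}\label{sec:dual}

\subsection{Preliminaries on test functions}

We need two facts on $Q_\delta$, both for a fixed $\delta$. The first is
known from the Hamilton-Jacobi theory (\cite[Section~3]{AGS}, \cite{K13}),
and we check it directly.

\begin{Lem}\label{lem:usc}
If $f$ is bounded, then $g=Q_\delta f$ belongs to $\Lip_b(M)$ and
$|\nabla g|$ is upper semi-continuous. If $f$ also has bounded support, so
does $g$.
\end{Lem}

\begin{proof}
Put $\phi(r)=(r\vee0)^p/(p\delta^{p-1})$, a convex $C^1$-function on $\R$.
Since $\inf f\le g\le f$, the infimum defining $g(z)$ can be restricted to
$d(z,y)\le r_0$, with $r_0$ independent of $z$. This gives the last claim.

Let $\ep>0$ and $0<d(z,z')\le h\le1/2$. Choose $y$ with
$r:=d(z,y)\le r_0$ and $f(y)+\phi(r)\le g(z)+\ep$. Let $w$ lie at distance
$h\wedge r$ from $z$ on a minimal geodesic to $y$. Using $y$ as a
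competitor for $g(z')$ and $g(w)$, we get
\[
g(z')-g(z)\le\phi'(r+h)\,d(z,z')+\ep,\qquad
h\,\phi'(r-h)\le g(z)-g(w)+\ep .
\]
The first inequality shows that $g$ is Lipschitz. Now fix $x$, take
$z,z'\in B(x,h^2)$ and let $h\downarrow0$. Uniformly in all the choices,
$\phi'(r+h)-\phi'(r-h)=o(1)$ and
\[
g(z)-g(w)\le|g(z)-g(x)|+|g(w)-g(x)|\le(|\nabla g|(x)+o(1))(h+2h^2).
\]
As $\ep$ is arbitrary, the Lipschitz constant of $g$ on $B(x,h^2)$ is at
most $|\nabla g|(x)+o(1)$. The same bound then holds for $|\nabla g|$ on
this open ball.
\end{proof}

We call a function \emph{elementary} if it is a finite minimum
\[
g(z)=\min_j\big[v_j+(d(z,y_j)\wedge R)^p\big],\qquad
v_j\in\R,\quad y_j\in M,\quad R>0 .
\]
Such a $g$ is $pR^{p-1}$-Lipschitz and is constant outside a bounded set.
If only one index $j$ attains the minimum at $z$, then $j$ attains it near
$z$, and so
\begin{equation}\label{eq:slope}
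|\nabla g|(z)\le p\,(d(z,y_j)\wedge R)^{p-1}.
\end{equation}

\begin{Lem}\label{lem:elem}
Each elementary function equals $Q_\delta\tilde g$ for some $\delta>0$ and
$\tilde g\in\Lip_b(M)$.
\end{Lem}

\begin{proof}
Take $\delta$ with $p\delta^{p-1}=1$. Since $Q_\delta$ commutes with finite
minima and with adding constants, it is enough to observe that
\[
(d(z,y)\wedge R)^p
=\inf_{w}\big[\min\{pR^{p-1}d(w,y),R^p\}+d(z,w)^p\big].
\]
Here ``$\ge$'' comes from $w=y$ and $w=z$. For ``$\le$'', the left side is
at most $R^p$ and is $pR^{p-1}$-Lipschitz in $y$.
\end{proof}

\subsection{Gradient estimates from the Wasserstein control}

This subsection follows \cite[Proposition~3.1]{K10} and
\cite[Section~3.2]{K15}.

\begin{Lem}\label{lem:step}
Let $f\in\Lip_b(M)$ and $\nu\in\sP(M)$. As $W_p(\nu,\nu')\to0$,
\[
|\nu'(f)-\nu(f)|\le(\|\nabla f\|_\nu+o(1))\,W_p(\nu,\nu').
\]
\end{Lem}

\begin{proof}
Let $S_\ep(z)$ be the supremum of $|f(w)-f(z)|/d(z,w)$ over
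$0<d(z,w)<\ep$. Then
$|f(w)-f(z)|\le S_\ep(z)d(z,w)+2\|f\|_\infty\ep^{-p}d(z,w)^p$.
Integration against an optimal coupling and H\"older's inequality give
\[
|\nu'(f)-\nu(f)|\le\|S_\ep\|_{L^{p_*}(\nu)}W_p(\nu,\nu')
+2\|f\|_\infty\ep^{-p}W_p(\nu,\nu')^p .
\]
This suffices, because $p>1$ and $S_\ep\to|\nabla f|$ boundedly as
$\ep\downarrow0$.
\end{proof}

\begin{Prop}\label{prop:13}
\cd{1} implies \cd{3}.
\end{Prop}

\begin{proof}
By \cd{1}, $W_p(P_s^*\mu_1,P_t^*\mu_1)\le J(s,t)$. Letting $t\downarrow s$
therefore extends \eqref{eq:W} to $t=s$, with $A(s,s)=a(s)$ and
$J(s,s)=0$. In the notation of \cd{3}, let
$\nu_r=P_{t_r}(\gamma_r,\cdot)$ and let $c(r)$ be the $\ell^\beta$-norm in
the integrand. By \eqref{eq:W}, $\nu_r$ is $W_p$-continuous on $[0,1]$ and
\[
\limsup_{r'\to r}\frac{W_p(\nu_r,\nu_{r'})}{|r-r'|}\le c(r)
\qquad(0<r\le1).
\]
By Lemma~\ref{lem:step}, $r\mapsto\nu_r(f)$ is continuous on $[0,1]$ and
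has slope at most $c(r)G_f(t_r,\gamma_r)$ on $(0,1]$. It is thus locally
Lipschitz on $(0,1]$, and integration gives \cd{3}.
\end{proof}

\begin{Prop}\label{prop:32}
\cd{3} implies \cd{2}$^*$ under \cd{A1}, and \cd{2}$^*_{\rm ae}$ under
\cd{A2}. If \cd{A4} holds as well, the stars can be removed.
\end{Prop}

\begin{proof}
By \cd{3}, for each $f\in\Lip_b(M)$ and each compact interval
$I\subset(0,\infty)$, the function $P_tf(x)$ is Lipschitz on $I\times M$.
Hence $(t,x)\mapsto P_t(x,\cdot)$ is weakly continuous for $t>0$. It
follows that $G_f$ is upper semi-continuous there for the functions $f$ in
question. For $f=Q_\delta\tilde f$, use Lemma~\ref{lem:usc}. Under \cd{A4},
use $G_f(t,\cdot)^{p_*}=P_{t-\ep}(P_\ep|\nabla f|^{p_*})$.

Let $t>0$ and $x$ be such that $\partial_tP_tf(x)$ exists. Choose
$y_k\to x$ with $d_k=d(x,y_k)>0$ and
$(P_tf(y_k)-P_tf(x))/d_k\to\pm|\nabla P_tf|(x)$. Given $\alpha\in\R$, apply
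\cd{3} to the points $(t-\alpha d_k,x)$ and $(t,y_k)$, ordered by time.
Dividing by $d_k$ and letting $k\to\infty$, we find
\[
\big|\pm|\nabla P_tf|(x)+\alpha\,\partial_tP_tf(x)\big|
\le\big|\big(a(t),\alpha/b(t)\big)\big|_\beta\,G_f(t,x).
\]
Since $\alpha$ is arbitrary, the duality of $\ell^\beta$ and
$\ell^{\beta_*}$ gives \eqref{eq:BL}. This settles the case \cd{A1}.

Under \cd{A2}, it remains to see that for each $t>0$ the derivative
$\partial_tP_tf(x)$ exists for $\mm$-a.e.\ $x$; it then agrees a.e.\ with
the $L^q$-derivative. By the Lipschitz property and Fubini's theorem, there
is $\tau\in(0,t)$ such that $\partial_\tau P_\tau f$ exists outside an
$\mm$-null Borel set $B$. Since $1_B=0$ in $L^q(\mm)$, we have
$P_{t-\tau}(x,B)=0$ for a.e.\ $x$. For these $x$, dominated convergence
shows that $P_{t+h}f(x)=P_{t-\tau}(P_{\tau+h}f)(x)$ is differentiable at
$h=0$.
\end{proof}

\subsection{The Wasserstein control from gradient estimates}

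For a function $F$ on $[0,1]^k$, let $|DF|$ be the sum of its slopes in the
$k$ separate variables. If $F$ is Lipschitz and $|DF|\le\psi$ a.e.\ with
$\psi$ continuous, then
\begin{equation}\label{eq:diag}
F(1,\dots,1)-F(0,\dots,0)\le\int_0^1\psi(r,\dots,r)\,dr .
\end{equation}
To see this, convolve $\sum_j\partial_jF\le\psi$ with a mollifier of radius
$\ep$, integrate along the diagonal of $[\ep,1-\ep]^k$, and let
$\ep\downarrow0$.

The next proposition is the core of the proof. Its two parameters will
correspond to time and space.

\begin{Prop}\label{prop:match}
Let $(\nu_\theta)_{\theta\in[0,1]^2}$ be a family in $\sP(M)$, and let
$c:[0,1]^2\to[0,\infty)$ be continuous. Suppose that for each elementary
$g$ the function $\theta\mapsto\nu_\theta(g)$ satisfies
\begin{equation}\label{eq:hyp}
|D\nu_\theta(g)|\le c(\theta)\,\|\nabla g\|_{\nu_\theta}
\qquad\text{for all }\theta .
\end{equation}
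Then $W_p(\nu_{(0,0)},\nu_{(1,1)})\le\ell:=\int_0^1c(r,r)\,dr$.
\end{Prop}

\begin{proof}
Fix integers $R,n\ge1$ and put $\rho=d\wedge R$. Given
$\theta_1,\dots,\theta_n\in[0,1]^2$, take the following independent random
variables: $X_i$ of law $\nu_{\theta_i}$ and $Y_i$ of law $\nu_{(0,0)}$
for $1\le i\le n$, and $U_\sigma$ uniform on $[1,2]$ for each permutation
$\sigma$ of $\{1,\dots,n\}$. Define
\[
C=\min_\sigma\Big[U_\sigma+\sum_{i=1}^n\rho(X_i,Y_{\sigma(i)})^p\Big],
\qquad F(\theta_1,\dots,\theta_n)=\E C\ge1 .
\]
Given the $X_i$ and $Y_i$, the $n!$ brackets are independent and have no
atoms. So the minimizer $\hat\sigma$ is almost surely unique. With
$\rho_i=\rho(X_i,Y_{\hat\sigma(i)})$, we have
\begin{equation}\label{eq:sum}
\sum_i\E\rho_i^p\le F .
\end{equation}
Let $F_0$ and $F_1$ be the values of $F$ when all $\theta_i$ equal $(0,0)$
and $(1,1)$ respectively.

\emph{Growth of the cost.}
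Fix $i$ and condition on all the variables except $X_i$. Then $C=g(X_i)$
for a random elementary function $g$ whose law does not involve $\theta_i$,
and $F=\E[\nu_{\theta_i}(g)]$. By \eqref{eq:hyp}, $\nu_\theta(g)$ is
Lipschitz in each coordinate of $\theta$ with the deterministic constant
$pR^{p-1}\max c$. Hence $F$ is Lipschitz. Let $|D_iF|$ be the part of
$|DF|$ that comes from $\theta_i$. Wherever $F$ is differentiable, Fatou's
lemma with \eqref{eq:hyp}, Jensen's inequality, and \eqref{eq:slope} give
in turn
\[
|D_iF|\le c(\theta_i)\,\E\|\nabla g\|_{\nu_{\theta_i}}
\le c(\theta_i)\big(\E[|\nabla g|(X_i)^{p_*}]\big)^{1/p_*}
\le p\,c(\theta_i)\,(\E\rho_i^p)^{1/p_*}.
\]
Sum over $i$. By H\"older's inequality and \eqref{eq:sum},
\[
|DF|\le p\Big(\sum_ic(\theta_i)^p\Big)^{1/p}F^{1/p_*},
\quad\text{that is,}\quad
|D(F^{1/p})|\le\Big(\sum_ic(\theta_i)^p\Big)^{1/p}.
\]
Now \eqref{eq:diag} on $[0,1]^{2n}$ yields
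\begin{equation}\label{eq:growth}
(F_1/n)^{1/p}\le(F_0/n)^{1/p}+\ell .
\end{equation}

\emph{The initial cost.}
In $F_0$ both samples have the law $\nu_{(0,0)}$. Partition $M$ into
countably many Borel sets $B_k$ of diameter at most $\ep$, and let $N_k$
and $N_k'$ count the points of the two samples in $B_k$. Some permutation
matches $N_k\wedge N_k'$ pairs inside each $B_k$. Therefore
\[
\frac{F_0}{n}\le\frac2n+\ep^p
+R^p\Big(1-\sum_k\E\,\frac{N_k\wedge N_k'}{n}\Big).
\]
By the law of large numbers, the $k$-th term of the sum tends to
$\nu_{(0,0)}(B_k)$. Since the sum is at most $1$, it tends to $1$. As $\ep$
is arbitrary, $F_0/n\to0$ as $n\to\infty$.

\emph{The coupling.}
Take all $\theta_i=(1,1)$, and let $\pi$ be the average over $i$ of the
laws of $(Y_{\hat\sigma(i)},X_i)$. Because $\hat\sigma$ is a bijection,
$\pi$ is a coupling of $\nu_{(0,0)}$ and $\nu_{(1,1)}$. By \eqref{eq:sum},
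$\int\rho^p\,d\pi\le F_1/n$. Taking $n$ large in \eqref{eq:growth}, we get
for each $R$ a coupling $\pi_R$ with
$\|d\wedge R\|_{L^p(\pi_R)}\le\ell+1/R$. A weak limit point $\pi_\infty$ of
$(\pi_R)$ satisfies $\|d\wedge R'\|_{L^p(\pi_\infty)}\le\ell$ for every
$R'$, and hence $\|d\|_{L^p(\pi_\infty)}\le\ell$.
\end{proof}

\begin{Prop}\label{prop:final}
Suppose either \cd{A1} and \cd{2}$^*$, or \cd{A2}, \cd{A3} and
\cd{2}$^*_{\rm ae}$. Then \cd{1} holds.
\end{Prop}

\begin{proof}
We may assume $s>0$, since the case $s=0$ follows by continuity at $0$ and
lower semi-continuity of $W_p$. Write $A=A(s,t)$ and $J=J(s,t)$.

\emph{Step 1.}
Let $(\lambda_r)_{r\in[0,1]}$ be a $w$-Lipschitz curve in $(\sP(M),W_p)$,
with all $\lambda_r\ll\mm$ in the second case. We claim that
\begin{equation}\label{eq:curve}
W_p(P_s^*\lambda_0,P_t^*\lambda_1)\le|(Aw,J)|_\beta .
\end{equation}
Define increasing $C^1$-bijections $\xi:[0,1]\to[s,t]$ and
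$\eta:[0,1]\to[0,1]$ by $J(s,\xi(u))=uJ$ and
$\eta(v)=A\int_0^va(\xi(u))^{-1}du$. Thus $\xi'=Jb(\xi)$. Put
\[
\nu_{(u,v)}=P_{\xi(u)}^*\lambda_{\eta(v)},\qquad
c(u,v)=\big|\big(a(\xi(u))\eta'(v)w,\,J\big)\big|_\beta .
\]
Since $c(r,r)=|(Aw,J)|_\beta$, the claim follows from
Proposition~\ref{prop:match} once \eqref{eq:hyp} is checked.

Let $g$ be elementary. After subtracting a constant, it has bounded
support, so \eqref{eq:BL} applies to it by Lemma~\ref{lem:elem}. In
particular, $P_\tau g$ is Lipschitz and
$|\sL P_\tau g|\le\Lip(g)/b(\tau)$ for $\tau>0$ (a.e.\ in the second
case). For $\lambda=\lambda_{\eta(v)}$ this gives
$\partial_\tau\lambda(P_\tau g)=\lambda(\sL P_\tau g)$. Indeed, under
\cd{A1} we use dominated convergence. Under \cd{A2} the identity holds for
finite measures with bounded density. The measure $\lambda$ is a countable
sum of these, and the bound on $\sL P_\tau g$ permits termwise
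differentiation.

We use this identity for the variable $u$, and Lemma~\ref{lem:step} with
$f=P_\tau g$ for the variable $v$. With $\tau=\xi(u)$ and $\|\cdot\|$ the
norm of $L^{p_*}(\lambda)$, we obtain
\begin{align*}
|D\nu_{(u,v)}(g)|
&\le\eta'(v)w\,\|\nabla P_\tau g\|+Jb(\tau)\|\sL P_\tau g\|\\
&\le c(u,v)\,\Big|\Big(\frac{\|\nabla P_\tau g\|}{a(\tau)},\,
b(\tau)\|\sL P_\tau g\|\Big)\Big|_{\beta_*}\\
&\le c(u,v)\,\|G_g(\tau,\cdot)\|
=c(u,v)\,\|\nabla g\|_{\nu_{(u,v)}} .
\end{align*}
The second line is H\"older's inequality. The third follows from
\eqref{eq:BL} and Minkowski's integral inequality, which applies because
$\beta_*\ge p_*$. This proves \eqref{eq:hyp}, and hence \eqref{eq:curve}.

\emph{Step 2.}
Let $W_p(\mu_0,\mu_1)<\infty$; otherwise there is nothing to prove. By the
law of large numbers (see \cite[Theorem~11.4.1]{Du}), an optimal coupling
is the weak limit of measures
$\pi_k=k^{-1}\sum_{i\le k}\delta_{(x_i,y_i)}$ with
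$\|d\|_{L^p(\pi_k)}\to W_p(\mu_0,\mu_1)$. In the first case, move each atom
$x_i$ to $y_i$ along a minimal geodesic. In the second, replace each atom
of the two marginals by the normalized restriction of $\mm$ to the ball of
radius $1/k$ around it, and join the resulting measures by \cd{A3}. Either
way we get curves as in Step~1, with $w=\|d\|_{L^p(\pi_k)}+2/k$, whose
endpoints converge weakly to $\mu_0$ and $\mu_1$.

Moreover, $P_\tau^*$ is weakly continuous for $\tau>0$. For if $f$ is
Lipschitz with bounded support, then $P_\tau Q_\delta f$ is Lipschitz by
Lemma~\ref{lem:usc} and the hypothesis, and
$0\le f-Q_\delta f\le\delta\,\Lip(f)^{p_*}/p_*$ by Young's inequality. So
$P_\tau f$ is continuous, and such $f$ determine weak convergence in
$\sP(M)$. Letting $k\to\infty$ in \eqref{eq:curve}, we obtain \eqref{eq:W}
by lower semi-continuity.
\end{proof}

Propositions \ref{prop:13}, \ref{prop:32} and \ref{prop:final} prove
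Theorems \ref{th:1} and \ref{th:2}. They also prove Corollary~\ref{cor},
since each unstarred condition implies the starred one by
Lemma~\ref{lem:usc}.

\section{Bochner's formula on Riemannian manifolds}\label{sec:mfd}

We now work in the setting of Theorem~\ref{th:mfd} and put $N'=N+p-2$. As
usual,
$\Gamma_2(u)=\frac12\sL|\nabla u|^2-\langle\nabla u,\nabla\sL u\rangle$.
The next lemma replaces the coupling construction of \cite{K15}. As in the
classical refined Kato inequality, one direction of the Hessian is treated
separately.

\begin{Lem}\label{lem:Boch}
For a smooth function $u$ with Hessian $H$, and a unit tangent vector
$e_1$,
\[
\Gamma_2(u)-K|\nabla u|^2-(2-p_*)|He_1|^2\ge\frac{(\sL u)^2}{N'} .
\]
\end{Lem}

\begin{proof}
Complete $e_1$ to an orthonormal basis. Bochner's formula and
\eqref{eq:CD} give
$\Gamma_2(u)-K|\nabla u|^2\ge\sum_i|He_i|^2+(Zu)^2/(N-m)$. Since
$p_*-1=1/(p-1)$, the left side of the claim is at least
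\[
\frac{H_{11}^2}{p-1}+\sum_{i=2}^mH_{ii}^2+\frac{(Zu)^2}{N-m}
\ge\frac{(\Delta u+Zu)^2}{(p-1)+(m-1)+(N-m)}
\]
by the Cauchy-Schwarz inequality.
\end{proof}

What remains is the Bakry-\'Emery interpolation, as in
\cite[Proposition~4.4]{K15}. We use two groups of standard facts. First,
$\Ric-(\nabla Z)^{\rm sym}\ge K$ implies that the diffusion does not
explode and that $\|\nabla P_tf\|_\infty\le\e^{-Kt}\|\nabla f\|_\infty$ for
$f\in C_c^\infty(M)$ (see \cite{Qi} and \cite[Chapter~2]{Wa}). Second, by
parabolic regularity, $P_t(x,\cdot)$ has a density for $t>0$, and $P_tf$ is
a smooth solution of the heat equation on $(0,\infty)\times M$ for bounded
Borel $f$. Bounded pointwise convergence of $f$ gives local $C^\infty$
convergence of these solutions. For $f\in C_c^\infty(M)$ the solution is
smooth up to $t=0$, and $\sL P_tf=P_t\sL f$. In particular, \cd{A1} holds.

\begin{proof}[Proof of Theorem~\ref{th:mfd}]
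By Theorem~\ref{th:1}, it suffices to prove \cd{2}. Let first
$f\in C_c^\infty(M)$, and fix $t,\ep>0$ and $x\in M$. For $s\in[0,t]$, put
\[
u=P_{t-s}f,\qquad V=\e^{-2Ks}|\nabla u|^2+\ep,\qquad
\varphi(s)=P_s(V^{p_*/2})(x).
\]
We have $(\partial_s+\sL)V=2\e^{-2Ks}(\Gamma_2(u)-K|\nabla u|^2)$, and
$|\nabla V|^2\le4\e^{-2Ks}V|He_1|^2$ when $\nabla u=|\nabla u|e_1$. Since
$p_*\le2$, the chain rule and Lemma~\ref{lem:Boch} give
\[
(\partial_s+\sL)V^{p_*/2}\ge
\frac{p_*}{N'}\,\e^{-2Ks}V^{p_*/2-1}(\sL u)^2=:\Psi\ge0 .
\]
The function $V$ is bounded. So It\^o's formula, stopped on leaving large
compact sets, shows that
$\varphi(s_2)-\varphi(s_1)\ge\int_{s_1}^{s_2}P_s\Psi(x)\,ds$ for $s_1<s_2$.
By the Cauchy-Schwarz and Jensen inequalities, at the point $x$,
\begin{align*}
(\sL P_tf)^2=(P_s\sL u)^2
&\le P_s\big(V^{p_*/2-1}(\sL u)^2\big)\,P_s\big(V^{1-p_*/2}\big)\\
&\le P_s\big(V^{p_*/2-1}(\sL u)^2\big)\,\varphi(s)^{2/p_*-1}.
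\end{align*}
Hence $\varphi^{2/p_*}$ is non-decreasing, with derivative at least
$2\e^{-2Ks}(\sL P_tf(x))^2/N'$ almost everywhere. Integrating over $[0,t]$
and letting $\ep\downarrow0$, we get
\[
\e^{-2Kt}P_t(|\nabla f|^{p_*})^{2/p_*}-|\nabla P_tf|^2
\ge\frac{1-\e^{-2Kt}}{N'K}(\sL P_tf)^2 ,
\]
which is \eqref{eq:BL}.

For $f\in\Lip_b(M)$, cutting off and mollifying gives
$f_k\in C_c^\infty(M)$, uniformly bounded together with their gradients,
such that $f_k\to f$ pointwise and $|\nabla f_k|\to|\nabla f|$ almost
everywhere. By the facts recalled above, each term of the last inequality
passes to the limit.
\end{proof}

\end{document}
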